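\documentclass{amsart}

\usepackage{amssymb}
\usepackage[abbrev]{amsrefs}

\numberwithin{equation}{section}

\DeclareMathOperator{\IMG}{IMG}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Erasing Letters, Substitutions and Iterated Monodromy]
{Erasing Letters, Substitutions\\ and Iterated Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the $L$-presentation found by Grigorchuk,
Savchuk and \v{S}uni\'c for the iterated monodromy group of $z^2+\ii$.
It rests on one identity, obtained by erasing letters from a word, and
one induction on words. We also show that two of the seven families of
relators in this presentation can be omitted.
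\end{abstract}

\maketitle

\section*{Introduction}

Many self-similar groups have no finite presentation, but can be
defined by finitely many relators together with their images under the
iterates of a substitution. Such a description is called an
$L$-presentation. The first one was found by Lysenok~\cite{lysenok}
for the Grigorchuk group. Methods for computing recursive
presentations were developed by Sidki~\cite{sidki} and
Grigorchuk~\cite{grigorchuk:schur}, and Bartholdi~\cite{bartholdi}
proved that finitely generated contracting self-similar regular branch
groups always have finite $L$-presentations.

This note concerns the group $\G=\IMG(z^2+\ii)$, which appeared
in~\cite{bgn} and has intermediate growth by a theorem of Bux and
P\'erez~\cite{bux-perez}. Its $L$-presentation is the main result of
the paper of Grigorchuk, Savchuk and \v{S}uni\'c~\cite{gss}*{Theorem~3.1}.
It was used recently by Radi~\cite{radi} to show that $\G$ does not
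have the congruence subgroup property.

The proof in~\cite{gss} lifts the wreath recursion to a finitely
presented group covering $\G$. A contraction estimate shows that the
kernel of the covering is the union of the kernels of the iterates of
the recursion. The first of these kernels is computed from
presentations of the first level stabilizer and of its image, and the
others are obtained from it by applying the substitution.

The closest earlier argument to ours is due to Bartholdi and
Nekrashevych~\cite{bn}. They give recursive presentations for the
groups associated with all periodic and preperiodic kneading
sequences, among which $\G$ is the group $\mathfrak{K}(0,01)$. Their
method also passes through the nucleus and the chain of kernels. Two
ideas that we use can be seen in their treatment of the periodic case:
a relation is rebuilt from the images of its two sections under the
substitution, and commuting conjugates of the generators are moved past
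each other~\cite{bn}*{Lemmas~3.6 and~3.7}.

We work directly in the group defined by the presentation. The point is
that taking a section of a word and then applying the substitution
merely erases some letters. This gives an explicit identity that
recovers any word fixing the first level from three words that are, in
general, shorter. The theorem follows by induction. There is no
covering group, chain of kernels, nucleus or subgroup presentation in
the argument, and we do not need to know the exact order of any
subgroup. The induction is modeled on the usual algorithm for the word
problem in contracting groups~\cite{grigorchuk:degrees}. The two
elementary observations on dihedral groups in Lemmas~\ref{lem_hold}
and~\ref{lem_commute} are taken from~\cite{gss} and are proved again
here.

After recalling the definition of $\G$ we prove the theorem, using
nothing but that definition. In the last section, which is not needed
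for the proof, we remove two families of relators. This reduces from
ten to eight the number of relators of the amenable HNN-extension of
$\G$ constructed in~\cite{gss}. We have not found this reduction in
the literature.

\section{The iterated monodromy group of $z^2+\ii$}

The iterated monodromy group of a postcritically finite polynomial is
the group of automorphisms of the tree of preimages of a base point
induced by loops in the complement of the postcritical
set~\cite{nekrashevych}. For $z^2+\ii$ this tree can be identified
with the binary tree $\{0,1\}^*$ in such a way that the group $\G$ is
generated by
\begin{equation}\label{eqn_defin}
a=(1,1)\sigma,\qquad b=(a,c),\qquad c=(b,1)
\end{equation}
(see~\cite{gss}*{Section~1}). Here $\sigma$ exchanges the two subtrees
below the root, and $(g,h)$ is the automorphism that fixes the first
level and acts on these subtrees by $g$ and $h$, its \emph{sections}.
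We take~\eqref{eqn_defin} as the definition of $\G$.

We have $a^2=1$, $b^2=(1,c^2)$ and $c^2=(b^2,1)$. By induction on the
level, $b^2$ and $c^2$ act trivially on every level, so $b^2=c^2=1$.
Setting $b'=aba$ and $c'=aca$, we get
\begin{equation}\label{eqn_four}
b=(a,c),\qquad b'=(c,a),\qquad c=(b,1),\qquad c'=(1,b).
\end{equation}

By a \emph{word} we mean an element of the free monoid on $a,b,c$. The
empty word is denoted by $\eps$. The generators have square $1$ in all
the groups that we consider, so we let $w^{-1}$ be the word $w$ read
backwards. As usual, $u^v=v^{-1}uv$ and $[u,v]=u^{-1}v^{-1}uv$. A word
is \emph{even} or \emph{odd} according to the parity of the number of
letters $a$ in it. The even words are those that fix the first level
of the tree.

Given an even word $w$, put a prime on each $b$ and each $c$ that is
preceded by an odd number of letters $a$, and then erase all letters
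$a$. The result is a word $\overline w$ in $b,b',c,c'$, which
represents the same element as $w$ in any group where $a^2=1$. Define
three words $w_0$, $w_1$, $w_*$ by replacing the letters of
$\overline w$ according to the table
\begin{equation}\label{eqn_table}
\begin{array}{c|cccc}
\overline w & b & b' & c    & c'  \\ \hline
w_0         & a & c  & b    & \eps\\
w_1         & c & a  & \eps & b   \\
w_*         & a & c  & \eps & \eps
\end{array}
\end{equation}
For instance, $w=cabcab$ gives $\overline w=cb'c'b$, $w_0=bca$,
$w_1=abc$ and $w_*=ca$. By~\eqref{eqn_four}, we have $w=(w_0,w_1)$
in $\G$. If $w$ contains the letter $a$, then each of $w_0$, $w_1$,
$w_*$ is shorter than $w$.

\section{$L$-presentation}

In this section we prove the theorem of Grigorchuk, Savchuk and
\v{S}uni\'c.

\begin{theorem}\label{thm_presentation}
Let $\phi$ be the substitution
\[
\phi\colon\quad a\mapsto b,\qquad b\mapsto c,\qquad c\mapsto aba.
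\]
Then
\begin{multline}\label{eqn_pres}
\G\cong\bigl\langle a,b,c\bigm| \phi^n(a^2),\ \phi^n\bigl((ac)^4\bigr),\
\phi^n([c,ab]^2),\ \phi^n([c,bab]^2),\\
\phi^n([c,ababa]^2),\ \phi^n([c,ababab]^2),\ \phi^n([c,bababab]^2),\
n\geq 0\bigr\rangle.
\end{multline}
\end{theorem}

Denote by $P$ the group on the right-hand side. Since $\phi$ takes
relators to relators, it induces an endomorphism of $P$. The relators
include $a^2$, $b^2$, $c^2$ and $\phi\bigl((ac)^4\bigr)=(ba)^8$. When
the generators have square $1$, the relation
$[c,v]^2=(c\,c^v)^2=1$ says that $c$ commutes with $c^v$, and the
relation $(ac)^4=1$ says the same for $v=a$.

Comparing $\phi$ with~\eqref{eqn_four}, we see that every word $w$
satisfies
\begin{equation}\label{eqn_lift}
\phi(w)=\bigl(w,\theta(w)\bigr)\quad\text{in }\G,
\end{equation}
where $\theta$ is the substitution $a\mapsto c$, $b\mapsto\eps$,
$c\mapsto a$. Both $\phi$ and $\theta$ send letters to palindromes, so
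they commute with $w\mapsto w^{-1}$.

\begin{lemma}\label{lem_hold}
The relators of $P$ are trivial in $\G$.
\end{lemma}

\begin{proof}
The word $\phi^n(a)$ is a palindrome, so its square is trivial. Let $r$
be one of the six initial relators other than $a^2$. It says that $c$
commutes with $c^v$ for a certain odd word $v$. This is true in $\G$,
because $c=(b,1)$ and $c^v$ has the form $(1,g)$.

In particular $(ac)^4=1$, so the subgroup $\langle a,c\rangle$ of $\G$
is a quotient of the dihedral group of order $8$. All fourth powers
and all squares of commutators in this subgroup are therefore trivial.
The word $\theta(\phi^n(r))$ is a fourth power or the square of a
commutator of words in $a$ and $c$. Hence~\eqref{eqn_lift} gives
$\phi^{n+1}(r)=(\phi^n(r),1)$, and the claim follows by induction
on~$n$.
\end{proof}

\begin{lemma}\label{lem_commute}
In $P$, the elements $c^e$ and $(c')^f$ commute for all
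$e,f\in\langle b,b'\rangle$.
\end{lemma}

\begin{proof}
We have $[c^e,(c')^f]=[c,c^v]^e$, where $v=afe^{-1}$ is an odd word in
$a$ and $b$. The relations $a^2=b^2=(ba)^8=1$ reduce $v$ to an odd
alternating word of length at most $8$, that is, to one of
\[
a,\quad (ab)^{\pm1},\quad bab,\quad ababa,\quad (ababab)^{\pm1},\quad
bababab.
\]
Now $c$ commutes with $c^v$ if and only if it commutes with
$c^{v^{-1}}$, so in every case $[c,c^v]=1$ by one of the initial
relators.
\end{proof}

The next identity is the main step of the proof.

\begin{lemma}\label{lem_identity}
Every even word $w$ satisfies
\begin{equation}\label{eqn_identity}
w=\phi(w_0)\,\phi(w_*)^{-1}\,\phi(w_1)^a\quad\text{in }P.
\end{equation}
\end{lemma}

\begin{proof}
Apply $\phi$ to the rows of~\eqref{eqn_table}, and conjugate the row of
$w_1$ by $a$. We obtain
\[
\begin{array}{c|cccc}
\overline w & b & b' & c    & c'  \\ \hline
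\phi(w_0)   & b & b' & c    & \eps\\
\phi(w_1)^a & b & b' & \eps & c'  \\
\phi(w_*)   & b & b' & \eps & \eps
\end{array}
\]
Thus these three elements are obtained from $\overline w$ by erasing,
respectively, all letters $c'$, all letters $c$, and both.

Move the letters $b$ and $b'$ of $\overline w$ to the right end, where
their product is some element $d$. This replaces each occurrence $z$
of $c$ or $c'$ by $eze^{-1}$, where $e$ is the product of the letters
$b$ and $b'$ that preceded it. Let $x$ be the product of the resulting
conjugates of $c$, and $y$ that of the conjugates of $c'$, each taken
in the original order. The factors of $x$ commute with those of $y$ by
Lemma~\ref{lem_commute}, so $w=xyd$. Erasing letters $c$ or $c'$
changes neither $d$ nor the conjugators $e$. Therefore
\[
\phi(w_0)=xd,\qquad \phi(w_1)^a=yd,\qquad \phi(w_*)=d,
\]
and~\eqref{eqn_identity} reads $xyd=(xd)\,d^{-1}(yd)$.
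\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_presentation}]
By Lemma~\ref{lem_hold}, it remains to show that a word $w$ that is
trivial in $\G$ is trivial in $P$. Order the words by length, and words
of equal length lexicographically with $a<b<c$. We use induction on
this order, the case of the empty word being clear. Since $w=1$ in
$\G$, the word $w$ is even and $w_0=w_1=1$ in $\G$.

Suppose that $w$ does not contain $a$. Then $w_0$ is obtained from $w$
by $b\mapsto a$, $c\mapsto b$. So $w_0$ precedes $w$, and
$w=\phi(w_0)=1$ in $P$.

Suppose that $w$ contains $a$. Then $w_0$, $w_1$, $w_*$ are shorter than
$w$. By induction $w_0=w_1=1$ in $P$, and~\eqref{eqn_identity} becomes
\[
w=\phi(w_*)^{-1}\quad\text{in }P.
\]
By Lemma~\ref{lem_hold} this equality holds in $\G$ as well. Hence
$\phi(w_*)=1$ in $\G$, and~\eqref{eqn_lift} gives $w_*=1$ in $\G$. By
induction $w_*=1$ in $P$, and therefore $w=1$ in $P$.
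\end{proof}

\section{Redundant relators and an HNN-extension}

The relator $[c,ab]^2$ can be written as a product of four conjugates
of $b$. Its image under $\phi$ is then a product of four conjugates of
$c$, and an element that commutes with three of them must commute with
the fourth. This allows us to shorten the presentation.

\begin{prop}\label{prop_short}
The last two families in~\eqref{eqn_pres} follow from the first five.
Thus
\begin{multline*}
\G\cong\bigl\langle a,b,c\bigm| \phi^n(a^2),\ \phi^n\bigl((ac)^4\bigr),\
\phi^n([c,ab]^2),\\
\phi^n([c,bab]^2),\ \phi^n([c,ababa]^2),\ n\geq 0\bigr\rangle.
\end{multline*}
\end{prop}

\begin{proof}
We work in the group given by the shorter presentation. In it
$a^2=b^2=c^2=(ab)^8=1$, and $c$ commutes with $c^v$ for
$v\in\{a,ab,ba,bab,ababa\}$. Since $\phi$ induces an endomorphism of
this group, it suffices to show that $c$ commutes with $c^{ababab}$ and
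$c^{bababab}$.

Using $cc'=c'c$, we find
\[
1=[c,ab]^2=cbc'bcbc'b=b^{c}\,b^{cc'}\,b^{c'}\,b.
\]
Applying $\phi$ gives $c^{aba}\,c^{(ab)^4}\,c^{babab}\,c=1$. Conjugate
this equality by $ba$ and by $a$, and use $(ab)^4=(ba)^4$:
\[
c^{ababa}\,c^{ababab}\,c^{bab}\,c^{ba}=1,\qquad
c^{ab}\,c^{bababab}\,c^{bababa}\,c^{a}=1.
\]
By the first equality $c$ commutes with $c^{ababab}$. As
$bababa=(ababab)^{-1}$, it also commutes with $c^{bababa}$. By the
second equality it then commutes with $c^{bababab}$.
\end{proof}

The construction below is that of~\cite{gss}*{Section~3}, which
follows~\cite{grigorchuk:example}. Only the list of relators is
shorter.

\begin{cor}
The group
\[
\bigl\langle a,b,c,s\bigm| a^2,\ (ac)^4,\ [c,ab]^2,\ [c,bab]^2,\
[c,ababa]^2,\ a^s=b,\ b^s=c,\ c^s=aba\bigr\rangle
\]
is an ascending HNN-extension of $\G$. It contains $\G$ and is
amenable.
\end{cor}

\begin{proof}
By Theorem~\ref{thm_presentation}, $\phi$ induces an endomorphism of
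$\G$, which is injective by~\eqref{eqn_lift}. In the corresponding
HNN-extension each $\phi^n(r)$ is conjugate to $r$ by $s^n$, so
Proposition~\ref{prop_short} gives the stated presentation. The group
$\G$ has subexponential growth~\cite{bux-perez}, and hence is amenable.
The normal closure of $\G$ is an increasing union of copies of $\G$,
and the quotient by it is cyclic. Therefore the extension is amenable.
\end{proof}

\end{document}
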